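\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\E}{\mathbf E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\CPC}{\mathrm{CPC}}
\newcommand{\CPM}{\mathrm{CPM}}
\newcommand{\FULL}{\mathrm{FULL}}
\newcommand{\Rev}{\mathrm{Rev}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{Optimal Revenue Guarantees for Hybrid Keyword Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hybrid auction takes a per-impression and a per-click bid from each advertiser. It can earn far more than the per-click (CPC) auction when advertisers know their click-probabilities and the auctioneer does not, but it can also earn less. Goel and Munagala showed that under Beta priors their hybrid auction keeps a $1-1/e$ fraction of the CPC revenue. We give truthful hybrid auctions with stronger guarantees, and matching impossibility results:
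\begin{enumerate}
\item One biased coin toss raises $1-1/e\approx0.632$ to $e/(e+1)\approx0.731$, for any number of slots, against a benchmark that dominates both the CPC auction and the original hybrid auction. We find the optimal ratio against this benchmark for every prior.
\item For one slot and a myopic auctioneer, the loss can be made arbitrarily small. Under Beta priors, an auction can keep $1-\eps$ of the CPC revenue while also guaranteeing $(1+o(1))/\ln\ln(1/\eps)$ of the revenue of the per-impression (CPM) auction.
\item With no assumption on the shape of the priors, the same holds with $(4+o(1))/\ln^2(1/\eps)$ of the CPM revenue.
\end{enumerate}
Both rates are optimal among all truthful auctions, including their leading constants.
\end{abstract}

\section{Introduction}

A search engine that charges per click must rank advertisements by its own estimates of their click-through rates (CTRs). For rare keywords these estimates are poor, and the advertisers may know better. Charging per impression puts their knowledge to use. Neither rule always earns more: the CPM auction can beat the CPC auction by an unbounded factor, and the reverse is also true.

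Goel and Munagala~\cite{gm} proposed the {\sc Hybrid} auction, which accepts both kinds of bid. They proved that it is truthful and that it can gain an unbounded factor over the CPC auction. It can also lose revenue, since a winner with a high CTR switches to the cheaper per-impression contract. Their Theorem~3.2 bounds this loss. For one slot, Beta priors with parameters at least $1$, and a Gittins index with any discount factor, {\sc Hybrid} earns at least $1-1/e$ of the CPC revenue. Ignoring the per-impression bids would remove the loss, and the gain with it. The question is therefore how small the loss can be in an auction that keeps the gain.

Later work includes the equilibrium analysis of Zhu and Wilbur~\cite{zw}, the contract auctions of Goel, Lahaie and Vassilvitskii~\cite{glv}, and the truthful mechanism of Alaei, Jain and Malekian~\cite{ajm} for a mixture of CPC and CPM advertisers. Abrams and Ghosh~\cite{ag} compete with two other sponsored search benchmarks at once, in Nash equilibrium. We know of no earlier improvement of the $1-1/e$ guarantee.

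Several of our tools come from prior-free auction design. Bid-independent offers go back to Goldberg, Hartline and Wright~\cite{ghw}, and impossibility proofs by the equal-revenue distribution to Goldberg, Hartline, Karlin and Saks~\cite{ghks}. The conversion of a target payment into a random price, with its inverse-square integral, appears in Chen, Gravin and Lu~\cite{cgl} and in Caragiannis and Kalantzis~\cite{ck}. Those papers treat bidders with one private parameter, whereas ours have two.

\subsection{Our results}

\paragraph{A better constant.} The constant $1-1/e$ is tight for {\sc Hybrid}, so the auction has to change. In section~\ref{sec:filter} we let a coin decide whether the winner's per-impression bid is honored. Our benchmark, $\FULL$, is what {\sc Hybrid} would earn if the winner could not switch away from a per-click price that it is willing to pay. The new auction earns a $1/(1+d)$ fraction of $\FULL$, where $d\le1$ measures the spread of the priors and $d\le1/e$ for Beta priors. Under the hypotheses of~\cite{gm} it thus earns $e/(e+1)$ of the CPC revenue and also $e/(e+1)$ of the revenue of {\sc Hybrid}. For no prior can a truthful auction guarantee more than $1/(1+d)$ of $\FULL$ for all numbers of advertisers.

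\paragraph{An arbitrarily small loss.} In section~\ref{sec:small} we insist on $1-\eps$ of the CPC revenue and ask what fraction of the CPM revenue can be guaranteed as well. A coin toss between the two auctions gives $\Theta(\eps)$. The optimum is $(1+o(1))/\ln\ln(1/\eps)$ for Beta priors and $(4+o(1))/\ln^2(1/\eps)$ for arbitrary priors. Hence $1-1/e$ can be replaced by any constant below $1$, for all priors, while the unbounded gain survives.

\paragraph{Multiple slots.} Section~\ref{sec:multi} extends the first result, and its optimality, to several slots with separable CTRs.

Our auctions are randomized and sometimes leave a slot empty. Truthful bidding is weakly dominant in them.

\section{The Model}

\subsection{Advertisers and Auctioneer}
We use the model of myopic, risk-neutral, well-informed advertisers from~\cite{gm}. There are $n\ge2$ advertisers and, until section~\ref{sec:multi}, one slot. Advertiser $j$ privately knows its value per click $v_j$ and its CTR $p_j$, and values an impression at $w_j=v_jp_j$. The CTRs are drawn independently from public priors $\Q_j$ with means $\mu_j>0$. The auctioneer fixes indices $q_j\ge\mu_j$ independently of the bids. Every Gittins index qualifies, and a {\em myopic} auctioneer takes $q_j=\mu_j$.

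Advertiser $j$ bids $m_j$ per impression and $c_j$ per click. Put
\[a_j=c_jq_j,\qquad R_j=\max(m_j,a_j),\qquad R_{-j}=\max_{i\ne j}R_i .\]
Ties between advertisers are broken in a fixed order, and $\succ$ denotes comparison under this rule. In {\sc Hybrid}, $j$ wins if $R_j\succ R_{-j}$. It pays $R_{-j}$ per impression if $m_j>a_j$, and $R_{-j}/q_j$ per click otherwise.

An auction is {\em truthful} if, whatever the others bid, the bid $(v_jp_j,v_j)$ maximizes $j$'s expected profit and makes it non-negative. We write $\Rev$ for the revenue under truthful bids, averaged over the CTRs, the clicks and the auction's coins. It is a function of $(v_1,\dots,v_n)$, and our guarantees hold for every such vector.

\subsection{Benchmarks}
Number the advertisers so that $a_1\succ a_2\succ\cdots$. The two pure second-price auctions earn
\[\CPC=a_2\,\mu_1/q_1,\qquad \CPM=\E[\text{second largest } w_j].\]
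For the third benchmark, allocate as in {\sc Hybrid}, but charge the winner $R_{-j}/q_j$ per click whenever $a_j\succ R_{-j}$, and $R_{-j}$ per impression otherwise. Since $p_j$ is independent of $R_{-j}$, the revenue is $\FULL=\sum_j\FULL_j$, where
\[\FULL_j=\E\Big[R_{-j}\Big(\frac{\mu_j}{q_j}\mathbf 1\{a_j\succ R_{-j}\}+\mathbf 1\{w_j\succ R_{-j}\succ a_j\}\Big)\Big].\]

\begin{lemma}\label{lem:full}
$\FULL$ is at least $\CPC$ and at least the revenue of {\sc Hybrid}. For a myopic auctioneer it is also at least $\CPM$.
\end{lemma}
\begin{proof}
Condition on all CTRs but $p_1$. If $a_1\succ R_{-1}$, advertiser $1$ wins and pays $R_{-1}\mu_1/q_1\ge\CPC$ in expectation. Otherwise the winner pays at least $a_1\ge\CPC$ per impression. The benchmark differs from {\sc Hybrid} only by sometimes charging a winner with $p_j>q_j$ per click, which costs that winner more. If $q_j=\mu_j$ for all $j$, then $\FULL$ is the expected second largest $R_j$, and $R_j\ge w_j$.
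\end{proof}

\subsection{Two Standard Facts}
We call a prior {\em log-concave} if it has a log-concave density. Throughout, Beta priors have both parameters at least $1$, so they are log-concave. The first fact is classical~\cite{bp}.

\begin{lemma}\label{lem:lc}
Let $X\ge0$ be log-concave with mean $\mu$, and let $S(t)=\Pr[X>t]$. Then $S$ is log-concave, $\E(X-t)^+\le\mu e^{-t/\mu}$, and $S(t)\le e^{1-t/\mu}$ for all $t\ge0$.
\end{lemma}
\begin{proof}
Tail integrals of log-concave functions are log-concave. As $S(0)=1$, we get $S(s+t)\le S(s)S(t)$. So $f(t)=\int_t^\infty S$ satisfies $f\le\mu S=-\mu f'$ and $f(0)=\mu$, giving $f(t)\le\mu e^{-t/\mu}$. For $t\ge\mu$ we have $S(t)\le f(t-\mu)/\mu$.
\end{proof}

The second is the argument of~\cite{ghks}. The {\em equal-revenue distribution} has $\Pr[a>t]=1/t$ for $t\ge1$.

\begin{lemma}\label{lem:er}
Suppose all advertisers have the same prior and index. Draw the $a_j=v_jq$ independently from the equal-revenue distribution. Then $\E[\CPC]=n\mu/q$, and every truthful auction has $\E[\Rev]\le n\mu/q$.
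\end{lemma}
\begin{proof}
Fix all CTRs and all values but $v_j$. The allocation $\chi(a_j)\in[0,1]$ is non-decreasing. By Myerson's payment formula~\cite{my}, $j$ pays at most $(p_j/q)\big(\chi(1)+\int_{(1,a_j]}t\,d\chi(t)\big)$. Since $t\Pr[a_j\ge t]=1$, this has expectation at most $p_j/q$. Equality holds in the CPC auction, where $j$ faces a threshold that is at least $1$.
\end{proof}

\section{The Filtered Hybrid Auction}\label{sec:filter}

Define
\[d_j=\frac{\E(p_j-q_j)^+}{\mu_j},\qquad d=\max_jd_j .\]
Always $d\le1$. For log-concave priors, Lemma~\ref{lem:lc} gives $d\le1/e$. With prior Beta$(1,K)$ and $q_j=\mu_j$ we have $d_j=(K/(K+1))^{K+1}$, which tends to $1/e$.

This shows that the bound of~\cite{gm} is tight for {\sc Hybrid}. Take a myopic auctioneer, priors Beta$(1,K)$ and Beta$(K,K)$, and $a_1>v_2$. Advertiser $1$ always wins, and pays $(1-d_1)(1+d_2)a_2$ in expectation. The ratio to $\CPC$ tends to $1-1/e$ as $K\to\infty$.

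\paragraph{The auction.} The {\sc Filter} auction finds the advertiser $j$ with $R_j\succ R_{-j}$ and tosses a coin with heads probability $\lambda_j=1/(1+d_j)$. On heads it proceeds as {\sc Hybrid} does. On tails it sells the slot to $j$ at $R_{-j}/q_j$ per click if $a_j\succ R_{-j}$, and otherwise leaves it empty. The per-impression bids of the other advertisers always count towards $R_{-j}$.

\subsection{Truthfulness and Revenue}

\begin{theorem}\label{thm:filter}
{\sc Filter} is truthful, and $\Rev=\sum_j\lambda_j\FULL_j\ge\FULL/(1+d)$. In particular it earns at least $e/(e+1)$ of $\FULL$ for Beta priors, and at least half of $\FULL$ for all priors.
\end{theorem}
\begin{proof}
Fix $T=R_{-j}$ and the coin. On heads, every bid gives $j$ one of the profits $0$, $w_j-T$ and $p_j(v_j-T/q_j)$. The truthful bid selects the cheaper contract and wins whenever that contract is profitable. On tails, $j$ faces the posted per-click price $T/q_j$. So the auction is truthful.

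Now average over $p_j$ and the coin. If $a_j\succ T$, then $j$ wins on both outcomes. It pays $T\mu_j/q_j$ on tails and $T\,\E[\min(p_j,q_j)]/q_j=(1-d_j)T\mu_j/q_j$ on heads. The average is $(1-\lambda_jd_j)T\mu_j/q_j=\lambda_jT\mu_j/q_j$. If $T\succ a_j$, then $j$ wins only on heads and only if $w_j\succ T$, and then it pays $T$. In both cases $j$ pays $\lambda_j$ times its contribution to $\FULL$.
\end{proof}

For a myopic auctioneer, the same two cases show that the expected welfare is $\sum_j\lambda_j\E[R_j\mathbf 1\{R_j\succ R_{-j}\}]$. Despite the empty slots, this is at least $1/(1+d)$ of the optimal welfare.

\subsection{Optimality}
The next theorem gives the exact price, in CPC revenue, of a share of the surplus $\FULL-\CPC$.

\begin{theorem}\label{thm:opt}
Fix any prior and index, common to all advertisers, and let $0\le\beta\le\alpha$. Truthful auctions with
\[\Rev\ge\alpha\,\CPC+\beta\,(\FULL-\CPC)\]
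exist for every $n$ if and only if $\alpha+\beta d\le1$. Taking $\alpha=\beta$ shows that the ratio $1/(1+d)$ is optimal.
\end{theorem}
\begin{proof}
If $\alpha+\beta d\le1$, run the CPC auction with probability $\alpha-\beta$ and {\sc Filter} with probability $\beta(1+d)$. For the converse, draw the values as in Lemma~\ref{lem:er}. Given $T=R_{-j}\ge1$ and $p_j$,
\[T\Pr[a_j>T]=1,\qquad T\Pr[w_j>T>a_j]=(\min(T,p_j/q)-1)^+.\]
As $n\to\infty$, $T\to\infty$ in probability, so $\E[\FULL]/n\to(1+d)\mu/q$. Lemma~\ref{lem:er} now gives $\alpha+\beta d\le1$.
\end{proof}

\section{Making the Loss Arbitrarily Small}\label{sec:small}

In this section the auctioneer is myopic, so $\E[w_j]=a_j$ and $\CPC=a_2$. For a class of priors, let $\beta^*(\eps)$ be the supremum of all $\beta$ with the following property: for every $n$ and all priors in the class, some truthful auction satisfies
\begin{equation}\label{eq:goal}
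\Rev\ge\max\big((1-\eps)\,\CPC,\ \beta\,\CPM\big).
\end{equation}

\begin{theorem}\label{thm:main}
As $\eps\to0$,
\[\beta^*(\eps)=\frac{1+o(1)}{\ln\ln(1/\eps)}\ \text{ for Beta or log-concave priors},\qquad
\beta^*(\eps)=\frac{4+o(1)}{\ln^2(1/\eps)}\ \text{ for arbitrary priors}.\]
\end{theorem}

The difficulty is that any advertiser might be the top per-click bidder, and in that case it must almost always be sold the slot. This seems to leave only probability $\eps$ for per-impression offers. However, money collected from the other advertisers reduces what the top bidder has to pay, which frees more probability for such offers. The effect compounds, so the probability can grow exponentially with the revenue available.

Section~\ref{sec:offers} sets up this construction, the next two sections apply it, and section~\ref{sec:imp} proves the matching upper bounds on $\beta^*$. We write $\alpha=1-\eps$ and assume that $\eps$ is small. All asymptotic estimates are uniform in $n$, the priors and the values.

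\subsection{Auctions Built from Offers}\label{sec:offers}
Each advertiser gets at most one offer. The offer does not depend on its own bid, and it is accepted if the corresponding bid exceeds the price and refused if the bid is below it. Any such auction is truthful. We must also ensure that at most one offer is accepted.

\paragraph{Per-impression offers.} A {\em sample} of advertiser $i$ is $a_ip/\mu_i$ with $p$ drawn from $\Q_i$. For an integer $k\ge1$, let $\hat w_i$ be the largest of $k$ independent samples. For $0<k<1$, declare each advertiser {\em present} independently with probability $k$; then $\hat w_i$ is one sample if $i$ is present, and $0$ otherwise. Put
\[V_k(a)=\frac1k\,\E[\text{second largest }\hat w_i],\]
so that $V_1=\CPM$. This function is non-decreasing in each $a_i$. Setting $a_i$ to zero lowers it by at most $\E[\hat w_i]/k\le a_i$.

A {\em $k$-offer} to $j$ is the per-impression price $\max_{i\ne j}\hat w_i$, with the bid $m_i$ used as the first sample of each $i$. For $k<1$ it is made only to present advertisers, and only they compete. Ties are broken by $\succ$. Each of our auctions uses either integers $k$ only or a single $k<1$. Hence at most one per-impression offer is accepted.

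Let $\pi_{jk}$ be the expected payment of $j$ given that it receives a $k$-offer. Then
\begin{equation}\label{eq:pi}
\pi_{jk}\le a_j,\qquad \sum_j\pi_{jk}\ge V_k(a).
\end{equation}
The first bound holds because $j$ never pays more than $w_j$. The second is an equality for $k<1$. For integer $k$ it holds because the best of $k$ samples beats a given price with at most $k$ times the probability that the first sample does.

\paragraph{Their probabilities.} An {\em option} $s$ is a distribution over $k$, and $\bar V_s$ is the corresponding average of the $V_k$. For parameters $\ell$, $\kappa\le1$ and $\zeta\le1$, put
\[\delta=e^{-\ell},\qquad Z(y)=\min(\delta e^{\kappa y},\zeta).\]
For advertiser $j$, let $\bar a=\max_{i\ne j}a_i$. If $\bar a=0$, it gets no offer. Otherwise let $y_{js}$ be $\bar V_s/\bar a$, evaluated with $a_j$ replaced by $\bar a$. It gets an offer from option $s$ with probability $Z(y_{js})$.

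Let $z_j$ be the total probability that $j$ gets a per-impression offer. These events are coupled by one uniform $U\in[0,1]$. With integer $k$, advertiser $j$ gets such an offer when $U<h_j:=z_j$. With $k<1$, it gets one when it is present and $U<h_j:=z_j/k$.

If $a_2=0$ both benchmarks vanish, so scale the bids to have $a_1=x\ge a_2=1$. Let
\[V_k^\circ=V_k(1,a_2,\dots,a_n),\qquad W_s=\bar V_s(1,a_2,\dots,a_n).\]
These numbers do not depend on $x$. The two properties of $V_k$ above give
\begin{equation}\label{eq:y}
y_{1s}=W_s,\qquad W_s/x\le y_{js}\le W_s/x+2\quad(j\ne1).
\end{equation}
By (\ref{eq:pi}) and (\ref{eq:y}), the options collect from advertisers $2,\dots,n$ at least
\[b(x)=\sum_sZ(W_s/x)\,(W_s-x)^+ ,\]
which is continuous and non-increasing in $x$.

\paragraph{Per-click offers.} For a function $f\ge0$ on $[1,\infty)$, write
\[I[f]=\int_1^\infty\frac{f(t)}{t^2}\,dt,\qquad \Gamma[f](x)=\frac{f(x)}x+\int_1^x\frac{f(t)}{t^2}\,dt .\]
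If $f$ is non-decreasing then $\Gamma[f](x)\le I[f]$. If $f$ is non-increasing then $\Gamma[f](x)\ge\max(I[f],f(x)/x)$.

\begin{lemma}\label{lem:comp}
Let $F,\tau\ge0$ be continuous non-decreasing functions of $x$, determined by $a_2,\dots,a_n$, and let $\eta=(\beta F-\max(\alpha,b))^+$. Suppose that for all bids
\begin{equation}\label{eq:cond}
\Gamma[\min(\alpha,b)](x)+\eps\ \ge\ z_1+\max_{j\ne1}h_j+I[\eta]+I[\tau].
\end{equation}
Then per-click offers can be added so that at most one offer is accepted in all, and they earn at least $\max(\alpha,\beta F(x))-b(x)+\tau(x)$.
\end{lemma}
\begin{proof}
The function
\[r=(\max(\alpha,\beta F)-b)^++\tau=\alpha-\min(\alpha,b)+\eta+\tau\]
is continuous, non-negative and non-decreasing. Let $G=\Gamma[r]$, so $G(1)=r(1)$ and $dG=dr/t$. Since $\eta$ and $\tau$ are non-decreasing, (\ref{eq:cond}) gives
\[G(x)\le1-z_1-\max_{j\ne1}h_j .\]

Let $\mathcal N$ be the event that advertiser $1$ gets no per-impression offer, and let $\varphi(u)=\Pr[\mathcal N,\ U\ge u]$. On $\mathcal N$, offer it the per-click price $t/\mu_1$, where $t\ge1$ is least with $G(t)\ge\varphi(U)$. Make no offer if there is no such $t$. This rule uses only the other bids. We apply it to every advertiser as if it were advertiser $1$, and resolve ties by $\succ$. Only the true advertiser $1$ can then accept.

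For $0\le g\le1-z_1$ we have $\Pr[\mathcal N,\ \varphi(U)\le g]=g$. Acceptance does not depend on $p_1$, so the expected payment is $G(1)+\int_1^xt\,dG(t)=r(x)$. If the offer is accepted, then $1-U-z_1\le\varphi(U)\le G(x)$. Hence $U\ge h_j$ for all $j\ne1$, and nobody else has a per-impression offer.
\end{proof}

The following estimate is the reason for making $Z$ exponential. For fixed $\kappa$ and fixed $\theta<1/\kappa$,
\begin{equation}\label{eq:self}
I[b]\ \ge\ \sum_s\big(\theta Z(W_s)-O(\delta)\big).
\end{equation}
To see this, substitute $y=W_s/t$. For $W_s\ge1$, option $s$ contributes
\[\int_1^{W_s}Z(y)\Big(1-\frac1y\Big)dy\ \ge\ Z(W_s)\int_1^{W_s}e^{-\kappa(W_s-y)}\Big(1-\frac1y\Big)dy .\]
The last integral tends to $1/\kappa$ as $W_s\to\infty$, and for bounded $W_s$ we have $Z(W_s)=O(\delta)$.

\subsection{Log-Concave Priors}
Let $\ell=2\ln(1/\eps)$, $\kappa=1/10$ and $\zeta=1/(50\ell)$. Use the single option $k=1/\ell$, and write $W$ for $W_s$. Lemma~\ref{lem:tail} below gives a number $H=(1+o(1))\ln\ell$ with $\CPM\le F:=3W/\ell+H$. Take $\tau=0$ and
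\[\beta=\frac\alpha{H+300}=\frac{1+o(1)}{\ln\ln(1/\eps)} .\]
By Lemma~\ref{lem:comp}, the guarantee (\ref{eq:goal}) follows once we verify (\ref{eq:cond}).

\paragraph{Case 1: $W\le40\ell$.} Here $\beta F\le\alpha$, so $\eta=0$. Also $b\le0.8\le\alpha$, so the first term of (\ref{eq:cond}) is at least $I[b]/2+b(x)/(2x)$. By (\ref{eq:self}), $I[b]/2\ge z_1-O(\delta)$. Put $y=W/x$. By (\ref{eq:y}), $h_j\le e^{1/5}\ell Z(y)$ for $j\ne1$. If $y\ge4\ell$, this is at most $Z(y)(y-1)/2=b(x)/(2x)$. If $y<4\ell$, it is $O(\ell e^{-0.6\ell})=o(\eps)$. Since $\delta=o(\eps)$ too, (\ref{eq:cond}) holds.

\paragraph{Case 2: $W>40\ell$.} We have $Z(y)=\zeta$ for $y\ge10\ell$. So $b\ge0.7$ on $[1,2]$, and the first term of (\ref{eq:cond}) is at least $0.35$. On the other side, $z_1+h_j\le0.04$. If $W\le100\ell$, then $\eta=0$. Otherwise $\beta F\le W/(100\ell)\le b(t)$ for all $t\le W/(10\ell)$, and $\eta\le3\beta W/\ell$ everywhere. Thus $I[\eta]\le30\beta=o(1)$, and (\ref{eq:cond}) holds.

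\begin{lemma}\label{lem:tail}
For log-concave priors, $\CPM\le3W/\ell+H$, where
$H=\sqrt{\ln\ell}+\dfrac{1+\ln2\ell}{1-1/\sqrt{\ln\ell}}$.
\end{lemma}
\begin{proof}
Let $Y=\max_{j\ne1}w_j$, so $\CPM\le\E[Y]$. Let $S_j(t)=\Pr[w_j>t]$, and let $t_0$ be the least $t\ge\sqrt{\ln\ell}$ with $\sum_{j\ne1}S_j(t)\le2\ell$.

If $t_0>\sqrt{\ln\ell}$, the sum equals $2\ell$ at $t_0$. The number of present $j\ne1$ with $w_j>t_0$ then has mean $2$ and variance at most $2$. By Cantelli's inequality it is at least $2$ with probability at least $1/3$, so $W/\ell\ge t_0/3$. In either case, $t_0\le\sqrt{\ln\ell}+3W/\ell$.

As $a_j\le1$ for $j\ne1$, Lemma~\ref{lem:lc} gives $S_j(t_0)\le e^{1-t_0}$. For $t\ge t_0$, log-concavity gives
\[S_j(t)\le S_j(t_0)^{t/t_0}\le S_j(t_0)\,e^{-(t-t_0)(1-1/t_0)}.\]
Hence $\Pr[Y>t]\le\min(1,2\ell e^{-(t-t_0)(1-1/t_0)})$. Integrating, $\E[Y]\le t_0+(1+\ln2\ell)/(1-1/t_0)$.
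\end{proof}

\subsection{Arbitrary Priors}
Fix $\gamma\in(0,1/4)$, on which implied constants may depend. Let $\ell$ be the large solution of $\eps=\ell^2e^{-\ell}$, so $\ell\sim\ln(1/\eps)$. Put
\[\kappa=1-\gamma,\quad \zeta=\frac{16}{\ell^2},\quad \beta=\frac{4(1-2\gamma)}{\ell^2},\quad
\omega=\lceil e^{\sqrt\ell}\rceil,\quad L=\ln\omega,\quad D=\lceil\sqrt\ell\rceil,\quad N=\omega^D\ge1/\delta .\]
We achieve (\ref{eq:goal}) with this $\beta$. As $\gamma$ is arbitrary, this gives $\beta^*\ge(4-o(1))/\ln^2(1/\eps)$.

Option $0$ is $k=1$. For $1\le s\le D$, option $s$ draws an integer $k\in(\omega^{s-1},\omega^s]$ with probability proportional to $1/(k-1)$. These weights sum to at most $L+1$ in each range. In addition, for each $k>N$, every advertiser gets a $k$-offer with probability $1/(k(k-1))$. These {\em tail offers} add $1/N\le\delta$ to each $z_j=h_j$.

\paragraph{Bounding the CPM revenue.} Again let $Y=\max_{j\ne1}w_j$. The second largest $w_j$ is at most $\min(w_1,Y)$ plus the second largest of $w_2,\dots,w_n$. By Jensen's inequality in $w_1$,
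\[\CPM\le W_0+\E[\min(x,Y)].\]
Lemma~\ref{lem:growth} below shows that
\begin{equation}\label{eq:series}
\E[\min(x,Y)]\le\sum_{k\ge2}\frac{\min\big(x,\,k(V_k^\circ+1)\big)}{k(k-1)} .
\end{equation}
Let $W=\max_sW_s$ and $A=(1+1/L)(W+1)$. The terms in the range of any one option sum to at most $(L+1)(W+1)=LA$. The terms with $k>\omega^s$ sum to at most $x/\omega^s$. Taking $s=\lceil\ln^+(x/A)/L\rceil$, we see that $W_0$ and the terms with $k\le N$ total at most
\[g(x)=A\big(L+2+\ln^+(x/A)\big).\]
Define
\[F(x)=\min(g(x),\,W_0+x),\qquad
\tau(x)=\sum_{k>N}\frac{\big(\min(x,k(V_k^\circ+1))-V_k^\circ\big)^+}{k(k-1)} .\]
Then $\CPM\le F(x)+\tau(x)+\sum_{k>N}V_k^\circ/(k(k-1))$. By (\ref{eq:pi}), the tail offers earn at least the last sum. So Lemma~\ref{lem:comp} again reduces (\ref{eq:goal}) to (\ref{eq:cond}).

For $C\ge1$ we have $\int_1^\infty(\min(t,kC)-C)^+t^{-2}dt=\ln k$. Therefore
\[I[\tau]\le\sum_{k>N}\frac{1+\ln k}{k(k-1)}=O(\ell\delta)=o(\eps).\]

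\paragraph{Case 1: $W\le\ell^{5/4}$.} Here $b\le(D+1)\zeta W=O(\ell^{-1/4})<\alpha$. Also $\beta A=O(\ell^{-3/4})$, so $\beta A(L+2)<\alpha$, and direct integration gives
\[I[\eta]\le I[(\beta g-\alpha)^+]=\beta\exp\Big(L+2-\frac\alpha{\beta A}\Big).\]
This is $\exp(-\Omega(\ell^{3/4}))=o(\zeta)$. It is also $o(\delta e^{\kappa W})$, because the AM--GM inequality gives
\[\frac\alpha{\beta A}+\kappa W\ \ge\ 2\sqrt{\frac{\alpha\kappa}{(1+1/L)\beta}}-1\ \ge\ (1+\gamma/3)\,\ell\]
for large $\ell$. Hence $I[\eta]=o(Z(W))$.

The first term of (\ref{eq:cond}) is at least $(1-\gamma/4)I[b]+(\gamma/4)b(x)/x$. By (\ref{eq:self}) with $\theta=1+\gamma$,
\[(1-\gamma/4)\,I[b]\ \ge\ (1+\gamma/2)\sum_sZ(W_s)-O(\ell\delta)\ \ge\ z_1+I[\eta]-O(\ell\delta).\]
For every $y\ge0$ we have $Z(y+2)\le(\gamma/4)Z(y)(y-1)^++O(\delta)$, as one sees by comparing $y$ with $1+4e^2/\gamma$. So (\ref{eq:y}) gives $h_j\le(\gamma/4)b(x)/x+O(\ell\delta)$ for $j\ne1$. The error terms are $o(\eps)$, and (\ref{eq:cond}) holds.

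\paragraph{Case 2: $W>\ell^{5/4}$.} We have $Z(y)=\zeta$ for $y\ge2\ell$. So for each $s$,
\begin{equation}\label{eq:sat}
b(t)\ge\zeta W_s/2\ge2\beta W_s\qquad\text{whenever } t\le W_s/(2\ell).
\end{equation}
In particular $b\ge8\ell^{-3/4}$ on $[1,2]$, and the first term of (\ref{eq:cond}) is at least $4\ell^{-3/4}$. On the other side, every $h_j$, including $h_1=z_1$, is at most $(D+1)\zeta+\delta=O(\ell^{-3/2})$. Finally,
\[\eta(t)\le\big(\beta W_0-b(t)/2\big)^++\big(\beta\min(t,g(t))-b(t)/2\big)^+ .\]
By (\ref{eq:sat}), the first part vanishes for $t\le W_0/(2\ell)$ and the second for $t\le W/(2\ell)$. Bound $\min(t,g(t))$ by $t$ below $A$ and by $g(t)$ above $A$. This gives
\[I[\eta]\le2\ell\beta+\beta\ln(2\ell A/W)+\beta(L+3)=O(1/\ell),\]
and (\ref{eq:cond}) holds.

\begin{lemma}\label{lem:growth}
Inequality (\ref{eq:series}) holds for all priors.
\end{lemma}
\begin{proof}
Take $k$ samples of each advertiser $j\ne1$. They form $k$ independent copies of $Y$; let $Y_k$ be the second largest copy. With $u=\Pr[Y\le t]$,
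\[\frac{\Pr[Y_k>t]}{k(k-1)}=\frac{1-u^k-k(1-u)u^{k-1}}{k(k-1)}=\frac{1-u^{k-1}}{k-1}-\frac{1-u^k}k .\]
The sum over $k\ge2$ telescopes to $\Pr[Y>t]$. Integrating over $[0,x]$ gives
\[\E[\min(x,Y)]=\sum_{k\ge2}\frac{\E[\min(x,Y_k)]}{k(k-1)} .\]
It remains to show that $\E[Y_k]\le kV_k^\circ+k$.

If $Y_k>t$, then either two advertisers have a sample above $t$, or some $j$ has two samples above $t$ and nobody else has any. The probability of the first event integrates to at most $kV_k^\circ$. The probability that $j$ has two samples above $t$ is at most $k\Pr[w_j>t]\Pr[\hat w_j>t]$. So the second event has probability at most $\sum_{j\ne1}k\Pr[w_j>t]\rho_j$, where $\rho_j$ is the probability that $\hat w_j$ is the strict maximum among advertisers $2,\dots,n$. This integrates to $k\sum_{j\ne1}a_j\rho_j\le k$.
\end{proof}

\subsection{Impossibility}\label{sec:imp}
Suppose a truthful auction satisfies (\ref{eq:goal}) for $n$ advertisers with a common prior. Then $\Rev\ge(1-\eps)\CPC+(\beta\,\CPM-\CPC)^+$. Drawing the $a_j$ as in Lemma~\ref{lem:er}, without sorting them, we get
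\begin{equation}\label{eq:imp}
\eps n\ \ge\ \E(\beta\,\CPM-\CPC)^+ .
\end{equation}
Fix a small $\gamma>0$.

\paragraph{Beta priors.} Under Beta$(1,K)$, the ratio $p/\mu$ converges in distribution to a unit exponential as $K\to\infty$. The second largest of $n$ unit exponentials has mean at least $\ln n-1$. By Fatou's lemma we can choose $K$ so that $\CPM\ge\ln n-2$ whenever all $a_j\ge1$.

With probability $(\gamma/(1+\gamma))^n$, all the $a_j$ lie in $[1,1+\gamma]$, and then $\CPC\le1+\gamma$. So if $\beta(\ln n-2)\ge1+2\gamma$, inequality (\ref{eq:imp}) gives $\eps n\ge\gamma(\gamma/(1+\gamma))^n$. This is false for $n=\lfloor\ln(1/\eps)/C\rfloor$ with $C=C(\gamma)$ large. Hence $\beta\le(1+2\gamma+o(1))/\ln\ln(1/\eps)$.

\paragraph{Arbitrary priors.} Now let $\ell=\ln n$. Take the prior
\[p/\mu=1/\ell+(1-1/\ell)\,n\ell\,\xi,\]
where $\xi$ is Bernoulli with mean $1/(n\ell)$ and $\mu$ is small enough that $p\le1$.

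Consider the event that one advertiser, the leader, has $a_j\ge n^2\ell$ and all the others have $a_j\le n/\ell$. Its probability is
\[\frac n{n^2\ell}\Big(1-\frac\ell n\Big)^{n-1}=\frac{1+o(1)}{n^2\ell}.\]
Given this event and the leader, the other $a_j$ are independent, with mean $(1+o(1))\ell$ and variance $O(n/\ell)$. By Chebyshev's inequality, their sum is $(1+o(1))n\ell$ with conditional probability $1-o(1)$.

For such values $\CPC\le n/\ell$, and the leader always values an impression at $n^2$ or more. Any other $j$ is the only non-leader with $\xi=1$ with probability at least $(1-1/\ell)/(n\ell)$. When it is, the second largest $w_i$ is at least $(1-1/\ell)n\ell a_j$, since this number is below $n^2$. Summing over $j$ gives $\CPM\ge(1-o(1))n\ell$.

So if $\beta\ge(1+\gamma)/\ell^2$, inequality (\ref{eq:imp}) gives $\eps=\Omega(n^{-2}\ell^{-2})$. This is false for $n=\lfloor\eps^{-(1/2-\gamma)}\rfloor$. Hence
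\[\beta\le\frac{1+\gamma+o(1)}{(1/2-\gamma)^2\ln^2(1/\eps)} .\]
Letting $\gamma\to0$ in both bounds completes the proof of Theorem~\ref{thm:main}.\hfill$\blacksquare$

\section{Multi-Slot Auction}\label{sec:multi}

We return to general indices $q_j\ge\mu_j$. There are $K<n$ slots, and advertiser $j$ has CTR $\theta_ip_j$ in slot $i$, where $1=\theta_1\ge\dots\ge\theta_K>\theta_{K+1}=0$. As in the laddered auction of Aggarwal, Goel and Motwani~\cite{agm}, view the slots as $K$ layers. Layer $k$ has $k$ winners and weight $\theta_k-\theta_{k+1}$. In it, $R_{-j}$ is replaced by $T_{jk}$, the $k$-th highest of the $R_i$ with $i\ne j$. The benchmarks and the revenue of {\sc Hybrid} are the weighted sums over the layers.

{\sc Filter} assigns the slots in order of $R_j$ and tosses one coin per advertiser. Advertiser $j$ wins layer $k$ if $R_j\succ T_{jk}$ on heads, and if $a_j\succ T_{jk}$ on tails. If it wins no layer, it is not shown. Otherwise it holds some slot $i$ and wins layers $i',\dots,K$ with $i'\ge i$, and it is shown with probability $\theta_{i'}/\theta_i$. Let $P=\sum_{k\ge i'}(\theta_k-\theta_{k+1})T_{jk}$. If the coin is heads and $m_j>a_j$, it pays $P$ per impression. Otherwise it pays $P/(\theta_{i'}q_j)$ per click.

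\begin{theorem}
Lemma~\ref{lem:full} and Theorems~\ref{thm:filter} and~\ref{thm:opt} hold for $K$ slots.
\end{theorem}
\begin{proof}
Each advertiser's expected profit and payment are the weighted sums of those in the layers. The proof of Theorem~\ref{thm:filter} applies to each layer with $T=T_{jk}$, and the truthful bid is optimal in all layers at once. Lemma~\ref{lem:er} and Theorem~\ref{thm:opt} carry over, because the weights sum to $1$ and each $T_{jk}$ is at least $1$ and tends to infinity in probability.

In Lemma~\ref{lem:full}, only $\FULL\ge\CPC$ needs a new argument. In layer $k$ the CPC auction earns $\sum_{j\le k}a_{k+1}\mu_j/q_j$. Any winner that $\FULL$ charges per click has $j\le k$. Whether $j$ is charged per click does not depend on $p_j$, and if so it pays at least $a_{k+1}\mu_j/q_j$ in expectation. Each remaining $j\le k$ can be matched with a distinct winner who pays at least $a_{k+1}$ per impression.
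\end{proof}

\section{Conclusion}
The $1/e$ loss of the original hybrid auction is not inherent in hybrid bidding. A coin toss reduces it to $1/(e+1)$, which is optimal against $\FULL$. If the gain is measured against the CPM auction, the loss can be any $\eps>0$, and we determined the asymptotically optimal trade-off for Beta priors and for arbitrary priors. We have not determined $\beta^*(\eps)$ exactly for a fixed $\eps$. The auctions of section~\ref{sec:small} are designed for small $\eps$ and make no attempt at computational efficiency. Extending them to several slots, or to non-myopic indices, remains open.

\end{document}
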